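\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{question}[lemma]{Question}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title[Dedekind's theorem on subfactors]{Dedekind's theorem on subfactors and the size of a phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{von Neumann algebra; subfactor; index; bimodule quantum channel; phase; intermediate subfactor; finite group}

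\begin{document}

\begin{abstract}
Given a subfactor $(N\subseteq M)$, two normal states on $M$ are in the same phase if each is obtained from the other by an $N$-bimodule quantum channel. Huang, Jiang, Liu and Wu gave an exponential bound for the size of a phase of an irreducible ${\rm II}_1$ subfactor of finite index, and conjectured the bound $[M:N]$. We prove this conjecture in a stable form: the states interconvertible with a given one up to an error $\eps$ are covered by at most $[M:N]$ balls of radius $5[M:N]^{3/2}\sqrt{\eps}$. For factors of any type, we identify a phase with the set of embeddings of the intermediate subfactor generated by the state, so that the bound becomes an analogue of Dedekind's theorem on field embeddings. We finally characterize the case of equality and compute all the phase sizes for group-subgroup subfactors.
\end{abstract}

\maketitle

\section{Introduction}

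The Jones index $[M:N]$ of a subfactor $(N\subseteq M)$ \cite{jo} is the counterpart of the degree of a field extension. For example, if the subfactor is irreducible (i.e.\ $N'\cap M=\mathbb{C}$), then at most $[M:N]$ automorphisms of $M$ fix $N$ pointwise. Often the identity is the only one, so it is natural to consider, more generally, the normal unital completely positive $N$-bimodule maps $\Phi:M\to M$ (see \cite{bis} for their use as generalized symmetries). We call them \emph{channels}. A channel rarely has an inverse channel, but its effect on one given state can sometimes be undone.

\begin{definition}[\cite{hjlw}]
The \emph{phase} $[\varphi]$ of a normal state $\varphi$ on $M$ is the set of normal states $\psi$ for which there are channels $\Phi,\Psi$ with $\varphi\Phi=\psi$ and $\psi\Psi=\varphi$.
\end{definition}

If $N=M^G$ for an outer action of a finite group $G$, then the phases are the $G$-orbits, so they have at most $|G|=[M:N]$ elements. Huang, Jiang, Liu and Wu raised the general problem.

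\begin{question}
How many states can a phase contain, in terms of the index?
\end{question}

For an irreducible ${\rm II}_1$ subfactor of finite index, they proved \cite[Theorem 1.3]{hjlw} that
$$\#[\varphi]\le [M:N]\,2^{d-1},\qquad d=\dim(N'\cap M_1),$$
where $M_1$ is the basic construction. The factor $2^{d-1}$ bounds the number of intermediate subfactors, which is finite by \cite{wa2} and was estimated in \cite{bdlr,agp}. They conjectured that this factor can be removed.

\begin{conjecture}[{\cite[Conjecture 1.4]{hjlw}}]\label{conj}
For an irreducible ${\rm II}_1$ subfactor of finite index, $\#[\varphi]\le[M:N]$ for every normal state $\varphi$.
\end{conjecture}

A better count of the intermediate subfactors cannot suffice, since the number of subgroups of $(\mathbb{Z}/2)^k$ is not even polynomial in $2^k$. We prove the conjecture without counting them, and the proof tolerates errors. For $\eps\ge0$, let the \emph{$\eps$-phase} $[\varphi]_\eps$ be the set of normal states $\psi$ for which there are channels $\Phi,\Psi$ with
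$$\|\varphi\Phi-\psi\|\le\eps\quad\text{and}\quad\|\psi\Psi-\varphi\|\le\eps .$$

\begin{theorem}\label{intro1}
For an irreducible ${\rm II}_1$ subfactor of finite index, every $\eps$-phase is covered by at most $d$ closed balls of radius $5[M:N]^{3/2}\sqrt\eps$. In particular,
$$\#[\varphi]\le\dim(N'\cap M_1)\le[M:N].$$
\end{theorem}

\noindent The point is that two channels leading to different states of one phase are orthogonal in $N'\cap M_1$. To find the exact size of a phase, we extend a classical theorem of Dedekind.

\begin{theorem}[Dedekind]\label{ded}
Let $P$ and $L$ be extensions of a field $K$, with $P$ finite and separable. Then there are at most $[P:K]$ embeddings of $P$ into $L$ over $K$.
\end{theorem}

A state $\varphi$ generates an intermediate subfactor $P_\varphi$, the smallest one whose conditional expectation preserves $\varphi$. The states of its phase behave like the conjugates of an algebraic number.

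\begin{theorem}\label{intro2}
Let $(N\subseteq M)$ be an irreducible inclusion of $\sigma$-finite factors with a normal conditional expectation, of any type and any index. Then $[\varphi]$ is in bijection with the set of embeddings of $P_\varphi$ into $M$ over $N$ (Definition \ref{emb}). If $[P_\varphi:N]$ is finite, then $\#[\varphi]\le[P_\varphi:N]$.
\end{theorem}

\noindent So Conjecture \ref{conj} also holds in type III. In the setting of the conjecture, we deduce that the bound $[M:N]$ is attained only if $N=M^G$, and that in every other case it can be halved. For group-subgroup subfactors we get explicit formulas. They show that a phase need not be an orbit of automorphisms of $M$ fixing $N$, and that its size need not divide an integer index.

The subfactor $P_\varphi$ was introduced in \cite{hjlw}, where it is shown that the subfactors of two equivalent states are related by a bishift of biprojections. The bijection in Theorem \ref{intro2} is a bimodule version of the uniqueness of minimal sufficient subalgebras in quantum statistics (see \cite{pe,ku}), and we follow the mean ergodic method used in \cite{ku}.

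\tableofcontents

\section{Dedekind's theorem on field extensions}

We recall the proof by dual bases, familiar from the Galois theory of rings \cite{chr}. It is the model for Lemma \ref{aver} and Theorem \ref{dedsub}.

\begin{proof}[Proof of Theorem \ref{ded}]
Let $(\lambda_j)$ and $(\lambda'_j)$ be dual bases of $P$ for the trace form, so that $\sum_j\lambda_j\lambda'_j=1$. For distinct embeddings $\theta_1,\dots,\theta_m$, put $t_{ik}=\sum_j\theta_i(\lambda_j)\theta_k(\lambda'_j)$. Expanding $x\lambda_j$ in the basis gives $\theta_i(x)t_{ik}=t_{ik}\theta_k(x)$ for all $x\in P$, hence $t_{ik}=\delta_{ik}$. So the $m\times[P:K]$ matrix $(\theta_i(\lambda_j))$ has a right inverse, and $m\le[P:K]$.
\end{proof}

\section{Subfactors and bimodule channels}\label{prelim}

In Sections \ref{prelim} and \ref{main}, $(N\subseteq M)$ is an irreducible ${\rm II}_1$ subfactor of finite index $\mu$. Let $\tau$ be the tracial state of $M$, and $E:M\to N$ the $\tau$-preserving conditional expectation.

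\subsection{Basics on the 2-box space}

We use the following facts from \cite{jo} and \cite[Section 1]{pp}. Let $e$ be the projection of $L^2(M)$ onto $L^2(N)$. The factor $M_1=\langle M,e\rangle$ is the commutant of the right action of $N$, and $exe=E(x)e$ for $x\in M$. It has a trace $\Tr$ with $\Tr(1)=\mu$ and $\Tr(xey)=\tau(xy)$ for $x,y\in M$. The trace-preserving expectation $E_M:M_1\to M$ satisfies
$$E_M(e)=\mu^{-1},\qquad ze=\mu E_M(ze)e\quad(z\in M_1).$$
There is a finite \emph{basis} $(\lambda_j)$ of $M$ over $N$, which means that
\begin{equation}\label{basis}
x=\sum_j\lambda_jE(\lambda_j^*x)=\sum_jE(x\lambda_j)\lambda_j^*\qquad(x\in M).
\end{equation}
It satisfies $\sum_j\lambda_je\lambda_j^*=1$ and $\sum_j\lambda_j\lambda_j^*=\mu$.

The \emph{$2$-box space} is $\A=N'\cap M_1$, the algebra of $N$-bimodule operators on $L^2(M)$. We give it the inner product $\langle a,b\rangle=\Tr(b^*a)$, with norm $\|\cdot\|_2$, and we put $d=\dim\A$. Every $b\in\A$ restricts to a normal $N$-bimodule map on $M\subseteq L^2(M)$, namely
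$$b(x)=\mu E_M(bxe),\qquad\text{with}\quad bxe=b(x)e .$$
We identify $b$ with this map. The product of $\A$ is then the composition, and
\begin{equation}\label{trace}
\Tr(b)=\sum_j\Tr(b\lambda_je\lambda_j^*)=\tau\Big(\sum_jb(\lambda_j)\lambda_j^*\Big).
\end{equation}
The next two lemmas are standard.

\begin{lemma}\label{norm}
We have $d\le\mu$, and $\|b(x)\|\le\|b\|_2\|x\|$ for $b\in\A$ and $x\in M$.
\end{lemma}

\begin{proof}
For $a\in\A$, the element $E_M(a)$ lies in $N'\cap M$, so it is the scalar $\mu^{-1}\Tr(a)$. Take $b_1,\dots,b_m\in\A$ with $\Tr(b_k^*b_l)=\mu\delta_{kl}$, and let $e_M$ be the Jones projection of $(M\subseteq M_1)$. Then $E_M(b_k^*b_l)=\delta_{kl}$, so the $b_ke_Mb_k^*$ are mutually orthogonal projections of normalized trace $\mu^{-1}$. Hence $m\le\mu$.

Next, by the Cauchy--Schwarz inequality for $E_M$,
$$\|b(x)\|^2\le\mu^2\,\|E_M(bb^*)\|\,\|E_M(ex^*xe)\|=\|b\|_2^2\,\|E(x^*x)\|,$$
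and $\|E(x^*x)\|\le\|x\|^2$.
\end{proof}

\begin{lemma}\label{aver}
Let $\pi,\pi'$ be representations of $M$, and $V$ an operator with $\pi(n)V=V\pi'(n)$ for all $n\in N$. Then $W=\sum_j\pi(\lambda_j)V\pi'(\lambda_j)^*$ satisfies $\pi(x)W=W\pi'(x)$ for all $x\in M$.
\end{lemma}

\begin{proof}
By \eqref{basis}, used twice,
\begin{align*}
\pi(x)W&=\sum_{j,l}\pi(\lambda_l)\,\pi(E(\lambda_l^*x\lambda_j))\,V\pi'(\lambda_j^*)\\
&=\sum_{l}\pi(\lambda_l)V\pi'\Big(\sum_jE(\lambda_l^*x\lambda_j)\lambda_j^*\Big)=W\pi'(x).\qedhere
\end{align*}
\end{proof}

\subsection{On the channels}

\begin{lemma}\label{chan}
A channel $\Phi$ extends to a contraction of $L^2(M)$ which belongs to $\A$. Its adjoint $\Phi^*$ is a channel, and $\|\Phi\|_2\ge1$.
\end{lemma}

\begin{proof}
The normal state $\tau\Phi$ is invariant under conjugation by the unitaries of $N$. Its density is therefore affiliated with $N'\cap M$, so $\tau\Phi=\tau$. By the Kadison--Schwarz inequality $\Phi(x)^*\Phi(x)\le\Phi(x^*x)$, the map $\Phi$ extends to a contraction of $L^2(M)$, which is $N$-bimodular.

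We have $\tau(\Phi^*(x)y)=\tau(x\Phi(y))$ for $x,y\in M$, so $\Phi^*(1)=1$. The same identity holds in all matrix algebras over $M$, whose positive cones are self-dual for the trace. Hence $\Phi^*$ is completely positive. Finally $\Phi e=e$, so $\|\Phi\|_2\ge\|e\|_2=1$.
\end{proof}

\begin{proposition}\label{dom}
Let $Y$ be a channel and $c=\Tr(Y)/\mu$. Then $0\le c\le1$, and there is a channel $Y'$ such that
$$Y=c\,\id+(1-c)Y'.$$
\end{proposition}

\begin{proof}
Let $M$ act on $L^2(M)$, and take a Stinespring dilation $Y(x)=V^*\pi(x)V$. For $n\in N$, bimodularity gives $(\pi(n)V-Vn)^*(\pi(n)V-Vn)=0$. So by Lemma \ref{aver}, the operator $W=\sum_j\pi(\lambda_j)V\lambda_j^*$ satisfies $\pi(x)W=Wx$ for all $x\in M$.

Now $V^*W=\sum_jY(\lambda_j)\lambda_j^*$ belongs to $M$ and commutes with $N$. It is thus a scalar, equal to $c\mu$ by \eqref{trace}. It follows that
$$W^*W=\sum_j\lambda_jV^*\pi(\lambda_j^*)W=\sum_j\lambda_jV^*W\lambda_j^*=c\mu^2,$$
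so $c\ge0$. If $c=0$, take $Y'=Y$. Otherwise $f=WW^*/(c\mu^2)$ is a projection in $\pi(M)'$, and
$$V^*\pi(x)fV=\frac{V^*W\,x\,W^*V}{c\mu^2}=cx .$$
Then $Y-c\,\id=V^*\pi(\cdot)(1-f)V$ is a normal completely positive $N$-bimodule map which sends $1$ to $1-c$. So $c\le1$, and this map is $1-c$ times a channel (it vanishes if $c=1$).
\end{proof}

\begin{remark}
We will take $Y=\Phi^*\Psi$, for two channels $\Phi$ and $\Psi$. Through the Fourier transform, Proposition \ref{dom} then becomes a quantitative form of a known reciprocity law for $2$-box projections: the support of the coproduct $p*\overline{q}$ contains the Jones projection if and only if $pq\ne0$ (see \cite[Lemma 3.2]{pa}).
\end{remark}

\section{The phases of a finite index subfactor}\label{main}

\subsection{States as 2-boxes}

The norm of the predual of $M$ is not strictly convex. We replace it by a Hilbert norm, testing one element of $M$ at a time.

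\begin{definition}
For a normal functional $\rho$ on $M$ and $x\in M$, let $\rho_x$ be the element of $\A$ such that $\rho(b(x))=\Tr(\rho_xb)$ for all $b\in\A$.
\end{definition}

\begin{lemma}\label{box}
The map $\rho\mapsto\rho_x$ is linear, and $(\rho\Phi)_x=\rho_x\Phi$ for every channel $\Phi$. If $\|x\|\le1$, then
$$\mu^{-1/2}|\rho(x)|\le\|\rho_x\|_2\le\|\rho\|.$$
\end{lemma}

\begin{proof}
Linearity is clear, and $(\rho\Phi)(b(x))=\Tr(\rho_x\Phi b)$. Next, $|\rho(x)|=|\Tr(\rho_x)|\le\sqrt\mu\,\|\rho_x\|_2$. Finally $|\Tr(\rho_xb)|\le\|\rho\|\,\|b\|_2$ for all $b\in\A$, by Lemma \ref{norm}.
\end{proof}

\subsection{The reversible channels}

By Lemma \ref{chan}, right multiplication by a channel $\Phi$ is a contraction of $(\A,\|\cdot\|_2)$. Its adjoint is right multiplication by $\Phi^*$.

\begin{lemma}\label{key}
Let $\Phi,\Psi$ be channels and $\xi\in\A$. Put $s=\|\xi\|_2^2-\|\xi\Phi\|_2^2$ and $t=\|\xi\|_2^2-\|\xi\Psi\|_2^2$. Then $\Tr(\Phi^*\Psi)\ge0$, and
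$$\Tr(\Phi^*\Psi)\,\|\xi\Phi-\xi\Psi\|_2^2\le\mu\,(\sqrt s+\sqrt t\,)^2 .$$
\end{lemma}

\begin{proof}
Let $u=\xi\Phi$ and $v=\xi\Psi$. We estimate in two ways the number
$$r=\re\langle u\Phi^*,v\Psi^*\rangle=\re\langle u\Phi^*\Psi,v\rangle .$$
By Lemma \ref{chan} and Proposition \ref{dom}, $\Phi^*\Psi=c\,\id+(1-c)Y'$, with $Y'$ a channel and $c=\Tr(\Phi^*\Psi)/\mu\in[0,1]$. Hence
\begin{align*}
r&\le c\re\langle u,v\rangle+(1-c)\frac{\|u\|_2^2+\|v\|_2^2}{2}\\
&=\|\xi\|_2^2-\frac{s+t}{2}-\frac c2\,\|u-v\|_2^2 .
\end{align*}
On the other hand, let $\alpha=\xi-u\Phi^*$ and $\beta=\xi-v\Psi^*$. Since $\langle u\Phi^*,\xi\rangle=\|u\|_2^2$, we have $\langle\alpha,\xi\rangle=s$ and
$$\|\alpha\|_2^2=\|\xi\|_2^2-2\|u\|_2^2+\|u\Phi^*\|_2^2\le s .$$
Similarly $\langle\beta,\xi\rangle=t$ and $\|\beta\|_2^2\le t$. Hence
$$r=\re\langle\xi-\alpha,\xi-\beta\rangle\ge\|\xi\|_2^2-s-t-\sqrt{st}.$$
The two estimates give $c\,\|u-v\|_2^2\le s+t+2\sqrt{st}$.
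\end{proof}

\begin{definition}
Let $\eta\ge0$. A channel $\Phi$ is \emph{$\eta$-reversible} at a normal state $\varphi$ if there is a channel $\Phi'$ with $\|\varphi\Phi\Phi'-\varphi\|\le\eta$.
\end{definition}

\begin{proposition}\label{orth}
If $\Phi$ and $\Psi$ are $\eta$-reversible at $\varphi$, then
$$\Tr(\Phi^*\Psi)\,\|\varphi\Phi-\varphi\Psi\|^2\le8\mu^2\eta .$$
\end{proposition}

\begin{proof}
Take $x\in M$ with $\|x\|\le1$, and let $\xi=\varphi_x$. By Lemma \ref{box}, $\|\xi\|_2\le1$ and $\|\xi\Phi\Phi'-\xi\|_2\le\eta$, so
$$\|\xi\Phi\|_2\ge\|\xi\Phi\Phi'\|_2\ge\|\xi\|_2-\eta .$$
With the notation of Lemma \ref{key}, it follows that
$$s=(\|\xi\|_2-\|\xi\Phi\|_2)(\|\xi\|_2+\|\xi\Phi\|_2)\le2\eta,$$
and likewise $t\le2\eta$. Then by Lemmas \ref{box} and \ref{key},
$$\Tr(\Phi^*\Psi)\,|(\varphi\Phi-\varphi\Psi)(x)|^2\le\mu\Tr(\Phi^*\Psi)\,\|\xi\Phi-\xi\Psi\|_2^2\le8\mu^2\eta .$$
Take the supremum over $x$.
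\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm}
For every normal state $\varphi$ and every $\eps\ge0$, the set $[\varphi]_\eps$ is covered by at most $d$ closed balls of radius $\eps+4\mu\sqrt{d\eps}$.
\end{theorem}

\begin{proof}
Let $\delta=4\mu\sqrt{d\eps}$, and let $X$ be the set of states $\varphi\Phi$ with $\Phi$ a channel which is $2\eps$-reversible at $\varphi$.

Suppose that such channels $\Phi_0,\dots,\Phi_d$ give $d+1$ points of $X$ at mutual distances $>\delta$. Consider their Gram matrix $g_{ik}=\Tr(\Phi_i^*\Phi_k)$. By Lemma \ref{chan}, $g_{ii}\ge1$. For $i\ne k$, Lemma \ref{key} and Proposition \ref{orth} give
$$0\le g_{ik}\le\frac{16\mu^2\eps}{\|\varphi\Phi_i-\varphi\Phi_k\|^2}<\frac1d ,$$
also when $\eps=0$. So the matrix is strictly diagonally dominant, hence invertible. Then $\Phi_0,\dots,\Phi_d$ are linearly independent in $\A$, which contradicts $\dim\A=d$.

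We can therefore choose a maximal subset of $X$ with mutual distances $>\delta$, and it has at most $d$ points. The closed balls of radius $\delta$ around these points cover $X$. Finally, let $\psi\in[\varphi]_\eps$, with channels $\Phi,\Psi$ as in the definition. Then
$$\|\varphi\Phi\Psi-\varphi\|\le\|(\varphi\Phi-\psi)\Psi\|+\|\psi\Psi-\varphi\|\le2\eps ,$$
so $\varphi\Phi\in X$, and $\psi$ is within $\eps$ of $\varphi\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
By Lemma \ref{norm}, $d\le\mu$. So for $\eps\le1$, the radius in Theorem \ref{thm} is at most $5\mu^{3/2}\sqrt\eps$. For $\eps>1$, one ball of the latter radius contains all the states. The case $\eps=0$ gives $\#[\varphi]\le d\le\mu$.
\end{proof}

\begin{remark}
Irreducibility is necessary. If $a\in N'\cap M$ is self-adjoint and not scalar, then $\operatorname{Ad}(e^{ita})$ is a non-trivial one-parameter group of channels. Some normal state then has an uncountable orbit, which lies in a single phase.
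\end{remark}

\begin{problem}
Can the radius in Theorem \ref{intro1} be made linear in $\eps$, with a constant depending only on the index?
\end{problem}

\section{Extension to arbitrary factors}\label{ext}

In this section, $(N\subseteq M)$ is an irreducible inclusion of $\sigma$-finite factors with a normal conditional expectation $E:M\to N$. The index may be infinite.

\subsection{The subfactor generated by a state}

An intermediate von Neumann algebra $P$ satisfies $P'\cap M=\mathbb{C}$, so it is a factor. We call it \emph{expected} if there is a normal conditional expectation $E_P:M\to P$. This is automatic if $M$ is of type ${\rm II}_1$. Such an expectation is faithful, because its support lies in $P'\cap M$, and it is unique by \cite[Th\'eor\`eme 1.5.5]{co}. Note that $E_P$ is a channel.

For every channel $\Phi$, the map $E\Phi$ is a normal conditional expectation onto $N$. By uniqueness,
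\begin{equation}\label{inv}
E\Phi=E .
\end{equation}
We fix a faithful normal state $\omega$ on $M$ with $\omega E=\omega$. By \eqref{inv}, every channel $\Phi$ preserves $\omega$, so it induces a contraction $T_\Phi$ of $L^2(M,\omega)$.

\begin{definition}
For a normal state $\varphi$, let $\mathcal{S}_\varphi$ be the set of channels $\Phi$ with $\varphi\Phi=\varphi$. Let $P_\varphi$ be the set of elements of $M$ fixed by all of them.
\end{definition}

The following lemma is a case of the mean ergodic theorem of \cite{kn}. It shows that this definition agrees with the one in the introduction.

\begin{lemma}\label{erg}
The set $P_\varphi$ is the smallest expected intermediate subfactor $P$ such that $\varphi E_P=\varphi$.
\end{lemma}

\begin{proof}
It is an ultraweakly closed self-adjoint subspace containing $N$. If $x\in P_\varphi$ and $\Phi\in\mathcal{S}_\varphi$, then $\Phi(x^*x)-x^*x$ is positive and killed by $\omega$, so it is zero. By polarization, $P_\varphi$ is a von Neumann algebra.

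A positive map preserving a faithful normal state is normal. Hence the convex semigroup $\mathcal{S}_\varphi$ is closed in the set of all unital completely positive maps on $M$, which is compact for pointwise ultraweak convergence. So $\{T_\Phi\mid\Phi\in\mathcal{S}_\varphi\}$ is a convex semigroup of contractions, compact in the weak operator topology. By the Alaoglu--Birkhoff theorem \cite{ab}, such a semigroup contains the orthogonal projection onto its fixed vectors. Write this projection as $T_F$, with $F\in\mathcal{S}_\varphi$. Then $\Phi F=F$ for all $\Phi\in\mathcal{S}_\varphi$, so $F$ is a normal conditional expectation onto $P_\varphi$, and $\varphi F=\varphi$.

Finally, if $\varphi E_P=\varphi$ then $E_P\in\mathcal{S}_\varphi$, so $P_\varphi\subseteq P$.
\end{proof}

\subsection{Phases and embeddings}

\begin{definition}\label{emb}
Let $P$ be an expected intermediate subfactor. An \emph{embedding} of $P$ into $M$ over $N$ is a $*$-isomorphism from $P$ onto an expected intermediate subfactor, which is the identity on $N$. The set of these embeddings is denoted by $\Emb_N(P,M)$.
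\end{definition}

\begin{theorem}\label{bij}
Let $\varphi$ be a normal state and $P=P_\varphi$. Then
$$\theta\mapsto\varphi_\theta:=\varphi\,\theta^{-1}E_{\theta(P)}$$
is a bijection from $\Emb_N(P,M)$ onto $[\varphi]$.
\end{theorem}

\begin{proof}
The maps $\Phi_\theta=\theta^{-1}E_{\theta(P)}$ and $\Psi_\theta=\theta E_P$ are channels, and $\Phi_\theta\Psi_\theta=E_P$. So $\varphi\Phi_\theta=\varphi_\theta$ and $\varphi_\theta\Psi_\theta=\varphi$, which shows that $\varphi_\theta\in[\varphi]$.

Suppose that $\varphi_\theta=\varphi_{\theta'}$. Then $\Phi_\theta\Psi_{\theta'}\in\mathcal{S}_\varphi$, so this channel fixes $P$ pointwise. In other words,
$$E_{\theta(P)}(\theta'(x))=\theta(x)\qquad(x\in P).$$
The channels $\Psi_\theta$ and $\Psi_{\theta'}$ preserve $\omega$, so $\theta(x)$ and $\theta'(x)$ both have norm $\omega(x^*x)^{1/2}$ in $L^2(M,\omega)$. As $E_{\theta(P)}$ induces an orthogonal projection of this space, we get $\theta'(x)=\theta(x)$. So the map is injective.

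Now let $\psi\in[\varphi]$ and $Q=P_\psi$. Take channels with $\varphi\Phi=\psi$ and $\psi\Psi=\varphi$. By Lemma \ref{erg}, we can replace them by $E_P\Phi$ and $E_Q\Psi$, and thus assume that $\Phi(M)\subseteq P$ and $\Psi(M)\subseteq Q$. Since $\Phi\Psi\in\mathcal{S}_\varphi$ and $\Psi\Phi\in\mathcal{S}_\psi$, the maps $\theta=\Psi|_P:P\to Q$ and $\Phi|_Q:Q\to P$ are mutually inverse. For $x\in P$, the Kadison--Schwarz inequality gives
$$x^*x=\Phi(\theta(x^*x))\ge\Phi(\theta(x)^*\theta(x))\ge x^*x .$$
As $\Phi|_Q$ is injective, $\theta(x^*x)=\theta(x)^*\theta(x)$. By polarization $\theta$ is a $*$-isomorphism, so $\theta\in\Emb_N(P,M)$. Finally $\psi=\psi E_Q=\varphi\Phi E_Q=\varphi_\theta$.
\end{proof}

\subsection{Dedekind's theorem on subfactors}

Recall that $(N\subseteq P)$ has finite index if and only if $P$ has a finite basis $(\lambda_j)$ over $N$, in the sense of \eqref{basis}; then $\sum_j\lambda_j\lambda_j^*=[P:N]$ (see \cite{ko,wa1}). The proof of Lemma \ref{aver} uses only \eqref{basis}, so the lemma holds for $P$.

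\begin{theorem}\label{dedsub}
If $P$ is an expected intermediate subfactor with $[P:N]<\infty$, then $\#\Emb_N(P,M)\le[P:N]$.
\end{theorem}

\begin{proof}
Let $\nu=[P:N]$, and let $\lambda_1,\dots,\lambda_n$ be a basis of $P$ over $N$. For distinct embeddings $\theta_1,\dots,\theta_m$, consider the rows
$$v_i=\nu^{-1/2}\big(\theta_i(\lambda_1),\dots,\theta_i(\lambda_n)\big).$$
By Lemma \ref{aver} with $V=1$, the element $v_iv_k^*$ of $M$ satisfies
$$\theta_i(x)\,v_iv_k^*=v_iv_k^*\,\theta_k(x)\qquad(x\in P).$$
Taking $x\in N$ shows that it is a scalar, and then this scalar must vanish if $i\ne k$. Moreover $v_iv_i^*=1$. So the $v_i^*v_i$ are mutually orthogonal projections in the $n\times n$ matrices over $M$, and $\sum_iv_i^*v_i\le1$.

Apply $E$ to each entry. By \eqref{inv} for the channel $\theta_iE_P$, we have $E\theta_i=E$ on $P$. We obtain
$$\frac m\nu\,q\le1,\qquad\text{where}\quad q=\big(E(\lambda_j^*\lambda_l)\big)_{j,l}.$$
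By \eqref{basis}, $q$ is a non-zero projection. Hence $m\le\nu$.
\end{proof}

\noindent Theorems \ref{bij} and \ref{dedsub} prove Theorem \ref{intro2}.

\begin{corollary}\label{anytype}
If $[M:N]<\infty$, then $\#[\varphi]\le[P_\varphi:N]\le[M:N]$.
\end{corollary}

\begin{proof}
Let $P=P_\varphi$, and let $(\lambda_j)$ be a basis of $M$ over $N$. Since $EE_P=E$, applying $E_P$ to \eqref{basis} shows that $(E_P(\lambda_j))$ is a basis of $P$ over $N$. By the Kadison--Schwarz inequality,
$$[P:N]=\sum_jE_P(\lambda_j)E_P(\lambda_j)^*\le E_P\Big(\sum_j\lambda_j\lambda_j^*\Big)=[M:N].$$
Now use Theorem \ref{intro2}.
\end{proof}

\section{Applications}

We return to an irreducible ${\rm II}_1$ subfactor of finite index. Let $\Aut_N(P)$ be the group of automorphisms of $P$ fixing $N$ pointwise, and let $\Gamma=\Aut_N(M)$.

\subsection{The possible sizes of a phase}

We first need a primitive element theorem. The proof avoids a finite union of proper subspaces, as for fields, and as is done for $2$-box projections in \cite[Theorem 4.13]{pa}.

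\begin{proposition}\label{prim}
Every intermediate subfactor $P$ equals $P_\varphi$ for some faithful normal state $\varphi$. Hence the sizes of the phases are exactly the numbers $\#\Emb_N(P,M)$.
\end{proposition}

\begin{proof}
By \cite{wa2}, there are finitely many intermediate subfactors $Q\subsetneq P$. Their self-adjoint parts are proper real subspaces of that of $P$, so some self-adjoint $h\in P$ lies in none of them. After adding a scalar and rescaling, $h$ is positive and invertible, with $\tau(h)=1$. Let $\varphi=\tau(h\,\cdot)$. For any intermediate subfactor $Q$, we have $\varphi E_Q=\tau(E_Q(h)\,\cdot)$, which equals $\varphi$ if and only if $h\in Q$. So $P_\varphi=P$ by Lemma \ref{erg}. The last assertion follows from Theorem \ref{bij}.
\end{proof}

\begin{theorem}\label{gap}
If $N=M^\Gamma$ and $P_\varphi=M$, then $\#[\varphi]=[M:N]$. In every other case, $\#[\varphi]\le[M:N]/2$.
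\end{theorem}

\begin{proof}
The index is multiplicative, and a proper subfactor has index at least $2$ \cite{jo}. So if $P_\varphi\ne M$, then $\#[\varphi]\le[P_\varphi:N]\le[M:N]/2$.

Suppose that $P_\varphi=M$. Any $\theta\in\Emb_N(M,M)$ satisfies $[\theta(M):N]=[M:N]$, so it is onto. Hence $\Gamma$ is finite and $\#[\varphi]=|\Gamma|$. By irreducibility the action of $\Gamma$ is outer, so $[M:M^\Gamma]=|\Gamma|$. Therefore $\#[\varphi]=[M:N]/[M^\Gamma:N]$.
\end{proof}

\begin{corollary}
If $(N\subsetneq M)$ has no non-trivial intermediate subfactor, then every phase is a single state, unless $N=M^\Gamma$ with $\Gamma$ of prime order.
\end{corollary}

\begin{proof}
Here $P_\varphi$ is $N$ or $M$, so $\#[\varphi]$ is $1$ or $|\Gamma|$. If $\Gamma$ is non-trivial, take a subgroup $C$ of prime order. Then $M^C=N$, so $|\Gamma|\le[M:N]=|C|$ and $\Gamma=C$.
\end{proof}

\begin{corollary}
If $E_{P_\varphi}$ is central in $\A$, for example if $\A$ is abelian, then $\#[\varphi]=|\Aut_N(P_\varphi)|$.
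\end{corollary}

\begin{proof}
Let $P=P_\varphi$ and $\theta\in\Emb_N(P,M)$. The channel $\theta E_P$ commutes with $E_P$, so $\theta(P)\subseteq P$. Equality holds because $[\theta(P):N]=[P:N]$.
\end{proof}

\subsection{The case of finite groups}

Let a finite group $G$ act outerly on a ${\rm II}_1$ factor $R$, and let $H$ be a subgroup. By the Galois correspondence \cite{nt,ch}, the intermediate subfactors of $(R^G\subseteq R^H)$ and of $(R\rtimes H\subseteq R\rtimes G)$ are respectively the $R^K$ and the $R\rtimes K$, for $H\le K\le G$.

\begin{theorem}\label{groups}
Let $H\le K\le G$.
\begin{itemize}
\item For $(R^G\subseteq R^H)$, if $P_\varphi=R^K$, then $\#[\varphi]$ is the number of fixed points of $H$ on $G/K$.
\item For $(R\rtimes H\subseteq R\rtimes G)$, if $P_\varphi=R\rtimes K$, then $\#[\varphi]$ is the index of $H[K,K]$ in $K$.
\end{itemize}
In both cases, every such $K$ occurs.
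\end{theorem}

\begin{proof}
The cosets $gK$ give $|G/K|=[R^K:R^G]$ distinct embeddings of $R^K$ into $R$ over $R^G$. By Theorem \ref{dedsub} for $(R^G\subseteq R)$, there is no other one. The image $R^{gKg^{-1}}$ lies in $R^H$ if and only if $H\le gKg^{-1}$, that is, if and only if $H$ fixes $gK$.

For the second case, let $(u_g)$ be the canonical unitaries of $R\rtimes G$, and let $\theta$ be an embedding of $R\rtimes K$. For $k\in K$, the unitary $u_k^*\theta(u_k)$ commutes with $R$, so it is a scalar $\chi(k)$. Then $\chi$ is a linear character of $K$, trivial on $H$, and it determines $\theta$. Conversely, every such character defines an automorphism of $R\rtimes K$ fixing $R\rtimes H$.

We conclude by Theorem \ref{bij} and Proposition \ref{prim}.
\end{proof}

\noindent So the phase sizes of $(R^G\subseteq R^H)$ are the non-zero marks of $H$ in Burnside's table of marks of $G$.

\begin{examples}
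The subfactor $(R\subseteq R\rtimes A_5)$ has phases of sizes $1$, $2$, $3$, $4$ and $5$, although $\Gamma$ is trivial. Next, take $G=S_7$, $H=\langle(1\,2)\rangle$, and $K$ the stabilizer of the set $\{1,2\}$. A transposition fixes $11$ subsets of size two, so $(R^G\subseteq R^H)$ has a phase of size $11$, which does not divide its index $2520$.
\end{examples}

\begin{thebibliography}{99}

\bibitem{ab} L. Alaoglu and G. Birkhoff, \emph{General ergodic theorems}, Ann. of Math. (2) \textbf{41} (1940), 293--309.

\bibitem{agp} T. A. Azzouz, M. Ghosh and S. Palcoux, \emph{Local Ocneanu rigidity for separable algebra objects}, arXiv:2609.10440.

\bibitem{bdlr} K. C. Bakshi, S. Das, Z. Liu and Y. Ren, \emph{An angle between intermediate subfactors and its rigidity}, Trans. Amer. Math. Soc. \textbf{371} (2019), 5973--5991.

\bibitem{bis} M. Bischoff, \emph{Generalized orbifold construction for conformal nets}, Rev. Math. Phys. \textbf{29} (2017), 1750002.

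\bibitem{chr} S. U. Chase, D. K. Harrison and A. Rosenberg, \emph{Galois theory and Galois cohomology of commutative rings}, Mem. Amer. Math. Soc. \textbf{52} (1965), 15--33.

\bibitem{ch} H. Choda, \emph{A Galois correspondence in a von Neumann algebra}, T\^ohoku Math. J. (2) \textbf{30} (1978), 491--504.

\bibitem{co} A. Connes, \emph{Une classification des facteurs de type III}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 133--252.

\bibitem{hjlw} L. Huang, C. Jiang, Z. Liu and J. Wu, \emph{Equivalence of states and bimodule quantum channels}, arXiv:2609.20879.

\bibitem{jo} V. F. R. Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

\bibitem{ko} H. Kosaki, \emph{Extension of Jones' theory on index to arbitrary factors}, J. Funct. Anal. \textbf{66} (1986), 123--140.

\bibitem{kn} B. K\"ummerer and R. Nagel, \emph{Mean ergodic semigroups on $W^*$-algebras}, Acta Sci. Math. (Szeged) \textbf{41} (1979), 151--159.

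\bibitem{ku} Y. Kuramochi, \emph{Minimal sufficient statistical experiments on von Neumann algebras}, J. Math. Phys. \textbf{58} (2017), 062203.

\bibitem{nt} M. Nakamura and Z. Takeda, \emph{A Galois theory for finite factors}, Proc. Japan Acad. \textbf{36} (1960), 258--260.

\bibitem{pa} S. Palcoux, \emph{Ore's theorem on cyclic subfactor planar algebras and beyond}, Pacific J. Math. \textbf{292} (2018), 203--221.

\bibitem{pe} D. Petz, \emph{Sufficiency of channels over von Neumann algebras}, Quart. J. Math. Oxford Ser. (2) \textbf{39} (1988), 97--108.

\bibitem{pp} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 57--106.

\bibitem{wa1} Y. Watatani, \emph{Index for $C^*$-subalgebras}, Mem. Amer. Math. Soc. \textbf{83} (1990), no.~424.

\bibitem{wa2} Y. Watatani, \emph{Lattices of intermediate subfactors}, J. Funct. Anal. \textbf{140} (1996), 312--334.

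\end{thebibliography}

\end{document}
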